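\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\underline{v}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Non-uniqueness of entire solutions with prescribed asymptotics for an elliptic system modeling phase separation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entire solutions of
\[\Delta u=uv^2,\ \ \Delta v=vu^2,\ \ u,v>0\ \ \text{in}\ \R^n\]
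with linear growth are known to be unique up to the symmetries of the system. Berestycki, Terracini, Wang and Wei constructed planar solutions with growth $|x|^d$ for every integer $d\geq2$ and asked whether these are unique too. We show that for all large $d$ they are not, even among solutions which differ from them by $o(1)$ at infinity. For every $k$ there are $k$ non-congruent planar solutions of polynomial growth whose differences are $O(|x|^{-k})$. When $n\geq3$, uniqueness fails for every $d\geq 2$: a continuum of non-congruent solutions, none of them two dimensional, is asymptotic to the same planar solution.
\end{abstract}

\noindent{\sl Keywords:} {\small elliptic systems, phase separation, entire solutions, symmetry breaking, sliding method.}

\vskip 0.2cm
\noindent{\sl AMS Subject Classification:} {\small 35A02, 35B06, 35B08, 35B25, 35J47.}

\tableofcontents

\section{Introduction}

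This paper asks whether a solution of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\Delta u=uv^2,\\
&\Delta v=vu^2
\end{aligned}\right.
\end{equation}
in $\R^n$ is determined by its behavior at infinity. By a solution we mean a pair $U=(u,v)$ of smooth positive functions. Two solutions are \emph{congruent} if one is obtained from the other by a rigid motion, a scaling $U\mapsto\lambda U(\lambda\,\cdot)$ and possibly the exchange $U\mapsto U^\dagger:=(v,u)$.

The system describes the interface between two strongly repelling Bose-Einstein condensates. As $\e\to0$, bounded solutions of
\begin{equation}\label{eqs}
\Delta u=\e^{-4}uv^2,\qquad \Delta v=\e^{-4}vu^2
\end{equation}
converge along subsequences to the positive and negative parts of a harmonic function \cite{NTTV,DWZ,TT}. Their fine structure near the zero set of this function is given by entire solutions of \eqref{eq} with polynomial growth \cite{BLWZ,SZ4}.

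The case of linear growth is understood. The one dimensional solution was studied by Berestycki-Lin-Wei-Zhao \cite{BLWZ}, and its uniqueness was proved by Berestycki-Terracini-Wang-Wei \cite{BTWW}. Wang proved that in any dimension a solution with linear growth is one dimensional, first for local minimizers \cite{W1} and then in general \cite{W2}. Related rigidity theorems are due to Farina \cite{F}, Farina-Soave \cite{FS} and Soave-Terracini \cite{ST}.

The growth rate of a solution with polynomial growth is always an integer $d$, and every $d\geq1$ occurs in the plane \cite{BTWW}. Write $z=re^{i\theta}\in\C=\R^2$ and
\[P(z):=\im z^d=r^d\sin d\theta .\]
After a rotation and a scaling, the solution $V=(u_d,v_d)$ given by \cite[Theorem 1.3 and Corollary 1.5]{BTWW} has the following properties.
\begin{itemize}
\item[(V1)] The reflection in each nodal line of $P$ exchanges $u_d$ and $v_d$.
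\item[(V2)] $u_d\geq cP^+$ and $v_d\geq cP^-$ for some $c>0$.
\item[(V3)] $R^{-d}V(R\,\cdot)\to(P^+,P^-)$ locally uniformly as $R\to+\infty$.
\end{itemize}
Further entire solutions were built by Soave-Zilio \cite{SZ1,SZ3}.

Open problem 3 in \cite{BTWW} asks for a proof that the planar solutions with these asymptotics are unique, and then for a classification of all solutions with growth rate $d$. The analogy with harmonic functions suggests that the only freedom lies in lower order harmonic terms, so that two solutions whose difference tends to zero should coincide. This is true for $d=1$. It is also true for the Lotka-Volterra system $\Delta u=\Delta v=uv$ of Conti-Terracini-Verzini \cite{CTV}, by the maximum principle. We show that it is false for \eqref{eq}.

\begin{thm}\label{thm plane}
There is an absolute constant $K$ with the following property. Let $d=pm$ with integers $p\geq K$ and $m\geq1$. Then \eqref{eq} has a solution $U^{(p)}$ in $\R^2$, not congruent to $V$, such that
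\[|U^{(p)}(z)-V(z)|\leq C_\gamma(1+|z|)^{-\gamma}\quad\text{for every }\gamma<m.\]
For fixed $d$, the solutions corresponding to coprime values of $p$ are not congruent to each other.
\end{thm}

The choice $m=1$ gives non-uniqueness for every $d\geq K$. Taking for $d$ a product of many large primes, we obtain
\begin{coro}
For every $k$ there are $k$ pairwise non-congruent solutions of \eqref{eq} in $\R^2$, of polynomial growth, whose differences are $O(|z|^{-k})$ at infinity.
\end{coro}

In higher dimensions uniqueness is lost as soon as the growth is not linear. We write the first three coordinates as $(z,t)\in\C\times\R$ and regard $V$ as a function on $\R^n$.

\begin{thm}\label{thm space}
Let $n\geq3$ and $d\geq2$. For every sufficiently large $T$, \eqref{eq} has a solution $U=U(z,t)$ in $\R^n$, which is $2T$-periodic and not constant in $t$, such that
\[|U(z,t)-V(z)|\leq C_{\gamma,T}(1+|z|)^{-\gamma}\quad\text{for every }\gamma<d.\]
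These solutions form a continuum of congruence classes.
\end{thm}

By \cite{W2} there is no such solution for $d=1$. Thus for $n\geq 3$ the solution $V$ is determined by its asymptotics if and only if $d=1$. Already at quadratic growth, a solution need not be two dimensional when its blowing down limit is. The periodic solutions are reminiscent of those found by Dancer \cite{D} for scalar equations, although we do not use bifurcation theory. We do not decide planar uniqueness for $2\leq d<K$, and we do not describe the full set of solutions with growth rate $d$.

Let us outline the proofs. We minimize the energy
\[E(U)=\int|\nabla u|^2+|\nabla v|^2+u^2v^2\]
in large disks or cylinders, with boundary value $V$, imposing only part of the symmetry of $V$. Two things have to be shown.

The first is that the minimizers stay asymptotic to $V$. Comparing them with $(P^+,P^-)$ is too crude for this, because $u_d$ has size $r^{(d-1)/2}$ on the nodal lines of $P$. We compare them with $V$ itself. After the preliminaries in Section 2 and a description of the transition layer of $V$ in Section 3, we prove in Section 4 that the difference of the two solutions linearizes to a function which is harmonic across the layer. This holds even if the difference is much smaller than the width of the layer. The barriers are conformal deformations of $V$ with slightly unbalanced amplitudes. They are combined with the sliding method (used for \eqref{eq} in \cite{BTWW,W1,FS}), the half-relaxed limits of Barles-Perthame \cite{BP}, and a viscosity treatment of the transmission condition as in De Silva-Ferrari-Salsa \cite{DFS}. Section 5 derives a weighted a priori estimate.

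The second is that the minimizers do not regain the full symmetry. For large $d$, a fully symmetric solution has a core in which $u\approx v$ behaves like a boundary blow up solution of $\Delta u=u^3$. There the second variation violates the Hardy inequality, which gives Theorem \ref{thm plane} in Section 6. In Section 7 we show that, for every $d\geq2$, a translation in the variable $z^d$ lowers the energy. This gives Theorem \ref{thm space}.

Throughout the paper $d\geq 2$, $w:=u-v$ and $s:=u+v$. The constants $c,C>0$ may change from line to line. We write $O(\e^\infty)$ for a quantity which is $O(\e^k)$ for every $k$.

\section{Some preliminary results}

The first part of the next lemma follows by comparison with a sum of hyperbolic cosines. The second follows from the Harnack inequality and the interior gradient estimate.

\begin{lem}\label{lem decay}
Let $M>0$.
\begin{enumerate}
\item Let $D$ be open, $x\in\overline D$ and $f\in C^2(D)\cap C(\overline D)$. Assume that in $B_\varrho(x)$ we have $f\leq L$, $\Delta f\geq Mf$ on $\{f>0\}$, and $f\leq\eta$ on $\partial D$, where $L,\eta\geq0$. Then $f(x)\leq\eta+CLe^{-c\varrho\sqrt M}$.
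\item If $f>0$ and $|\Delta f|\leq Mf$ in $B_{1/\sqrt M}(x)$, then $|\nabla f(x)|\leq C\sqrt Mf(x)$.
\end{enumerate}
\end{lem}

The following compactness theorem combines \cite{NTTV,W1,DWZ,TT} with the uniform Lipschitz bound of Soave-Zilio \cite{SZ2}. We need it in dimensions two and three.

\begin{thm}\label{thm compact}
Let $(u_j,v_j)$ be locally uniformly bounded solutions of \eqref{eqs} in an open set, with $\e=\e_j\to0$. Then they are locally uniformly Lipschitz, and a subsequence converges locally uniformly to $(h^+,h^-)$ for a harmonic function $h$.
\end{thm}

On compact subsets of $\{h>0\}$, Lemma \ref{lem decay} then gives $v_j\leq Ce^{-c/\e^2}$, so that $(u_j,v_j)\to(h,0)$ in $C^1$ there. We also have, locally uniformly,
\begin{equation}\label{min}
\min\{u_j,v_j\}\leq C\e .
\end{equation}
Indeed, suppose $v_j(x)\geq u_j(x)=L\e$ with $L$ large. Then $u_j\leq2L\e$ and $v_j\geq L\e/2$ in $B_\e(x)$, and Lemma \ref{lem decay} yields $1\leq Ce^{-cL}$.

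Let $(A,B)$ be the one dimensional solution of \eqref{eq} from \cite{BLWZ}, normalized by $B(\xi)=A(-\xi)$ and $A'(+\infty)=1$. It satisfies $A'>0$ and $|A(\xi)-\xi^+|\leq C$. By Lemma \ref{lem decay},
\begin{equation}\label{gauss}
ce^{-C\xi^2}\leq B(\xi)\leq Ce^{-c\xi^2}\quad\text{for }\xi\geq0 .
\end{equation}

\begin{thm}[\cite{W1,W2,BTWW}]\label{thm linear}
Every solution of \eqref{eq} with $u+v\leq C(1+|x|)$ is congruent to $(A(x_1),B(x_1))$.
\end{thm}

Finally we recall a consequence of the Almgren monotonicity formula (see \cite[Propositions 2.2 and 2.3]{W1}). If $u+v\leq C(1+|x|)^d$, then for every $r>0$
\begin{equation}\label{almgren}
r\int_{B_r}\big(|\nabla u|^2+|\nabla v|^2+u^2v^2\big)\leq d\int_{\partial B_r}(u^2+v^2).
\end{equation}

\section{The transition layer}

Let $\rho_j\to+\infty$ and put
\begin{equation}\label{scaling}
V_j=(u_*,v_*):=\rho_j^{-d}V(\rho_j\,\cdot),\qquad w_*:=u_*-v_*,\qquad\e:=\rho_j^{-(d+1)/2}.
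\end{equation}
The index $j$ will often be dropped. The pair $V_j$ solves \eqref{eqs} and converges to $(P^+,P^-)$.

Properties (V1)--(V3) are preserved if we rotate by $\pi/d$ and exchange the components. Hence it is enough to study one nodal ray of $P$. Write $z=x+iy$, fix a point $z_0$ on the positive real axis, and let $\NN$ be a closed disk centered at $z_0$ on which $P_y>0$. By (V1), $v_*(z)=u_*(\bar z)$, so each statement below has a counterpart for $v_*$.

\begin{lem}\label{lem layer}
For large $j$ the following hold in $\NN$.
\begin{enumerate}
\item $|\nabla u_*|\leq C$. Moreover $\partial_yu_*\geq c$ and $u_*\geq c(\e+y)$ in $\{y\geq0\}$.
\item $\partial_yu_*\geq-o(1)$. Consequently $\partial_yw_*\geq c$.
\item If $\im z_j\to0$, then $\partial_xu_*(z_j)\to0$.
\item $|\nabla u_*|+u_*\leq C\e\Delta u_*$ in $\{y\leq0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The gradient bound is part of Theorem \ref{thm compact}. Away from the real axis, (1) and (2) follow from the $C^1$ convergence. So it suffices to examine sequences $z_j=x_j+iy_j\in\NN$ with $y_j\to0$, along subsequences.

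Let $\ell_j=\e+|y_j|$ and $W_j=\ell_j^{-1}V_j(x_j+\ell_j\,\cdot)$. These pairs solve \eqref{eqs} with parameter $\e/\ell_j\leq1$. They are uniformly Lipschitz, and $W_j(0)$ is bounded by \eqref{min} because $u_*=v_*$ on the axis. Any limit $(u_\infty,v_\infty)$ is globally Lipschitz, with $v_\infty(z)=u_\infty(\bar z)$ and, by (V2), $u_\infty\geq cy^+$.

If $\ell_j/\e$ is bounded, the convergence is in $C^1_{loc}$ and the limit is one dimensional by Theorem \ref{thm linear}. Its components agree on the real axis, so it depends only on $y$, and $\partial_yu_\infty>0$.

If $\ell_j/\e\to+\infty$, the limit is $(h^+,h^-)$ with $h$ harmonic, Lipschitz and odd in $y$. Thus $h=\alpha y$ with $\alpha>0$. The rescaled points $iy_j/\ell_j$ tend to $\pm i$, where the convergence is in $C^1$.

In both cases $\nabla u_*(z_j)\to(0,\alpha')$ with $\alpha'\geq0$. If $y_j\geq0$, then $\alpha'>0$ and $u_*(z_j)/\ell_j$ has a positive limit. This proves (1)--(3).

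If $y\leq0$, then $v_*(z)\geq c\e$, and so $v_*\leq Cv_*(z)$ in $B_\e(z)$. Apply Lemma \ref{lem decay}(2) to $u_*$ with $M=C\e^{-4}v_*(z)^2\geq\e^{-2}$. Since $Mu_*(z)=C\Delta u_*(z)$, we get (4).
\end{proof}

\section{Comparison with harmonic functions}

We keep the notation \eqref{scaling}. Let $\Omega$ be either the unit disk or $\C$. In the first case put $\Omega_j=\Omega$, and in the second let $\Omega_j$ be disks exhausting $\C$. Let $U_j=(u,v)$ solve \eqref{eqs} in $\Omega_j\times\R$ and be periodic in $t$, with period tending to $0$. If $\Omega$ is the unit disk, we also require $U_j=V_j$ on $\partial\Omega\times\R$. Assume that there are numbers $\delta=\delta_j$ with
\begin{equation}\label{close}
\e^4\leq\delta\to0,\qquad |U_j-V_j|=O(\delta)\ \text{ locally uniformly in }\overline\Omega\setminus\{0\}.
\end{equation}
All estimates below are uniform in $t$.

\begin{prop}\label{prop lin}
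Along a subsequence, $(w-w_*)/\delta$ converges locally uniformly in $\Omega\setminus\{P=0\}$ to a function $\phi(z)$, which extends to a harmonic function in $\Omega\setminus\{0\}$ vanishing on $\partial\Omega$. If $\phi\equiv0$, then $|U_j-V_j|=o(\delta)$ locally uniformly in $\overline\Omega\setminus\{0\}$.
\end{prop}

On compact subsets of $\overline\Omega\cap\{P>0\}$ we have $u,u_*\geq c$. By Lemma \ref{lem decay}, first $v_*$ and then $v$ is $O(\e^\infty)$ there. Hence $\Delta(w-w_*)=O(\e^\infty)$. The same holds in $\{P<0\}$ with the components exchanged. So a subsequence of $(w-w_*)/\delta$ converges locally uniformly in $\overline\Omega\setminus\{P=0\}$. The limit $\phi$ is independent of $t$, harmonic off $\{P=0\}$ and zero on $\partial\Omega\setminus\{P=0\}$.

It remains to study a point $z_0\in\overline\Omega$ on the positive real axis. By Lemma \ref{lem layer}(2), near $z_0$ there is a uniformly bounded function $\sigma_j$ such that
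\[w(z,t)=w_*\big(z+i\delta\sigma_j(z,t)\big).\]
For $z\in\overline\Omega$ near $z_0$ define
\[\overline\sigma(z):=\limsup_{j\to\infty,\ z'\to z}\ \sup_t\sigma_j(z',t),\qquad\overline\phi:=P_y\,\overline\sigma .\]
Then $\overline\phi$ is bounded and upper semicontinuous, and it equals $\phi$ off the axis. On $\partial\Omega$ we have $\sigma_j=0$, so $\overline\sigma\geq0$ there. We first pass from $w$ to the two components.

\begin{lem}\label{lem order}
If $\overline\sigma(z_1)<\sigma$, then in a neighborhood of $z_1$ in $\overline\Omega$,
\[u\leq u_*(z+i\delta\sigma)+o(\delta),\qquad v\geq v_*(z+i\delta\sigma)-o(\delta).\]
\end{lem}
\begin{proof}
Let $f=u-u_*(z+i\delta\sigma)$ and $g=v_*(z+i\delta\sigma)-v$. Near $z_1$ they are $O(\delta)$ and $f+g\leq0$. Where $f>0$ we have $g<0$, and the equation gives $\Delta f>0$. Likewise $\Delta g>0$ where $g>0$. So $f^+$ and $g^+$ are subharmonic.

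Off the axis one of $f,g$ is $O(\e^\infty)$, so $f^+,g^+=o(\delta)$ locally uniformly there. If $z_1\in\partial\Omega$, then $\sigma>0$, and Lemma \ref{lem layer}(2) shows that $f,g\leq o(\delta)$ on $\partial\Omega$. In this case we subtract this bound before taking positive parts, and extend by zero. The mean value inequality finishes the proof.
\end{proof}

\subsection{The barriers}

Fix a holomorphic polynomial $X$, also viewed as a vector field, and a constant $\mu>0$. For $M>0$, $\tau\in\R$ and $\eta\in\{\e^9,2\e^9\}$ set
\[\psi:=z+\delta\big(X(z)+i\tau\big),\qquad\lambda:=|\psi'|(1-M\delta y),\]
\[\ub:=(1-\mu\delta)\lambda\,u_*\circ\psi+\eta,\qquad\vb:=(1+\mu\delta)\lambda\,v_*\circ\psi-\eta .\]
The first order change which this produces in $w_*$ is
\[\Theta_\tau:=X\cdot\nabla P+\tau P_y+(\re X'-My)P-\mu|P| .\]

\begin{lem}\label{lem barrier}
There are $M$ and $\varrho_0>0$ such that, in $B_{\varrho_0}(z_0)$, for $\tau$ in any bounded set and $j$ large,
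\begin{equation}\label{super}
\Delta\ub<\e^{-4}\ub\,(\vb^+)^2,\qquad\Delta\vb>\e^{-4}\vb\,\ub^2\ \text{ on }\{\vb>0\},
\end{equation}
and uniformly
\begin{equation}\label{shift}
(\ub,\vb)(z)=V_j\big(z+i\delta\,\Theta_\tau(z)/P_y(z)\big)+o(\delta).
\end{equation}
\end{lem}
\begin{proof}
Put $a=u_*\circ\psi$, $b=v_*\circ\psi$ and $\kappa=\e^{-4}$. Because $\psi$ is holomorphic, $\Delta a=|\psi'|^2\kappa ab^2$ and $\Delta b=|\psi'|^2\kappa a^2b$. For large $j$,
\[|\nabla\lambda+M\delta e_y|+|\Delta\lambda|\leq C\delta,\]
where $C$ does not depend on $M$. If $M\varrho_0\leq\mu/4$, then both $(1+\mu\delta)^2(1-M\delta y)^2-1$ and $1-(1-\mu\delta)^2(1-M\delta y)^2$ exceed $\frac54\mu\delta$. Using $(\alpha-\eta)_+^2\geq\alpha^2-2\alpha\eta$ for $\alpha\geq0$, we obtain
\begin{align}
\frac{\kappa\ub(\vb^+)^2-\Delta\ub}{1-\mu\delta}&\geq\mu\delta\,\kappa ab^2+2M\delta\,a_y-C\delta(|\nabla a|+a)-C\kappa\eta ab,\label{b1}\\
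\frac{\Delta\vb-\kappa\vb\,\ub^2}{1+\mu\delta}&\geq\mu\delta\,\kappa a^2b-2M\delta\,b_y-C\delta(|\nabla b|+b)-C\kappa\eta b(a+\eta).\label{b2}
\end{align}

Consider \eqref{b1}. Where $\im\psi\geq0$, Lemma \ref{lem layer}(1) gives $a_y\geq c$ and $|\nabla a|+a\leq C$, while $\kappa\eta\leq2\e^5=o(\delta)$. So the right hand side is positive if $M$ is fixed large enough. Where $\im\psi\leq0$, Lemma \ref{lem layer} gives $|\nabla a|+a\leq C\e\kappa ab^2$ and $\eta\leq C\e^8b$. Then the last three terms are $o(\delta)\kappa ab^2$, and the right hand side is positive again. The same argument, with the two regions exchanged, applies to \eqref{b2}.

It suffices to check \eqref{shift} along sequences $z_j\to z$. If $z$ is off the axis, it follows from the $C^1$ convergence of $V_j$ and the $O(\e^\infty)$ bound on the smaller component. If $z$ is on the axis, then $\Theta_\tau(z)/P_y(z)=\im X(z)+\tau$. The amplitude factors contribute $o(\delta)$ because $V_j(z_j)\to0$, and the horizontal displacement contributes $o(\delta)$ by Lemma \ref{lem layer}(3).
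\end{proof}

The next lemma gives the exact ordering needed for sliding, including in the regions where a component is exponentially small.

\begin{lem}\label{lem tails}
Take $\eta=2\e^9$ and $z_1\in B_{\varrho_0}(z_0)$. The following hold for $(z,\tau)$ near $(z_1,\tau_1)$ and $j$ large.
\begin{enumerate}
\item If $\Theta_{\tau_1}(z_1)>0$, then $u_*<\ub$ and $v_*>\vb$.
\item If $z_1\in\overline\Omega$ and $\Theta_{\tau_1}(z_1)>\overline\phi(z_1)$, then $u<\ub$ and $v>\vb$ in $\overline\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the barriers with $\eta=\e^9$ and show in (2) that
\begin{equation}\label{tiny}
f:=u-\ub\leq O(\e^\infty),\qquad g:=\vb-v\leq O(\e^\infty).
\end{equation}
This is enough. Choose $\sigma>\overline\sigma(z_1)$ and $\iota>0$ such that $\Theta_\tau/P_y\geq\sigma+2\iota$ near $(z_1,\tau_1)$. We combine Lemma \ref{lem order}, \eqref{shift} and Lemma \ref{lem layer}(1),(2). If $y+\delta(\sigma+\iota)\geq0$, then
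\[\ub\geq u_*(z+i\delta\sigma)+c\iota\delta-o(\delta)\geq u,\qquad\ub\geq c\e .\]
If $y+\delta(\sigma+\iota)\leq0$, then
\[v\geq v_*(z+i\delta\sigma)-o(\delta)\geq\vb,\qquad v\geq c\e .\]
Hence $f>0$ only at points of the second kind, and $g>0$ only at points of the first kind. By \eqref{super},
\[\Delta f\geq\e^{-4}v^2f\geq c\e^{-2}f\ \text{ on }\{f>0\},\qquad\Delta g\geq\e^{-4}\ub^2g\geq c\e^{-2}g\ \text{ on }\{g>0\}.\]
If $z_1\in\Omega$, Lemma \ref{lem decay} gives \eqref{tiny}.

The special case $U_j=V_j$, $\Omega=\C$, in which $\overline\phi=0$, gives \eqref{tiny} for $V_j$ and proves (1). Finally let $z_1\in\partial\Omega$. Then $\Theta_{\tau_1}(z_1)>0$, so \eqref{tiny} holds on $\partial\Omega$ near $z_1$ by this special case. Lemma \ref{lem decay} applies once more.
\end{proof}

\subsection{The transmission condition}

\begin{lem}\label{lem kink}
Let $\varphi$ be smooth near $z_0$ with $\varphi(z_0)=\overline\phi(z_0)$, and let $\mu_0>0$. If $z_0\in\partial\Omega$, assume that $\varphi(z_0)>0$. Then the inequality $\overline\phi\leq\varphi-\mu_0|y|$ cannot hold in a neighborhood of $z_0$ in $\overline\Omega$.
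\end{lem}
\begin{proof}
Suppose that it does. Choose a real quadratic polynomial $q$ such that
\[q(x)P_y(x)\geq\varphi(x)+(x-z_0)^2\]
for real $x$ near $z_0$, with equality at $z_0$. Put
\[X(z)=iq(z)+\frac{\varphi_y(z_0)}{2P_y(z_0)}(z-z_0),\qquad\mu=\frac{\mu_0}{2P_y(z_0)},\]
and take $M$ from Lemma \ref{lem barrier}. Recall that $P=P_x=P_{yy}=0$ on the axis. Thus the smooth function $\Theta_0+\mu|P|$ equals $qP_y$ on the axis, and its $y$ derivative at $z_0$ is $2\re X'(z_0)P_y(z_0)=\varphi_y(z_0)$. For small $\varrho<\varrho_0$ it follows that
\[\Theta_0\geq\varphi-\mu_0|y|+(x-z_0)^2+\frac{\mu_0}4|y|\quad\text{in }\overline{B_\varrho(z_0)},\qquad\Theta_0(z_0)=\overline\phi(z_0).\]
If $z_0\in\Omega$, we take this disk inside $\Omega$. If $z_0\in\partial\Omega$, we take it so small that $\Theta_0>0$ on it. Let $D=B_\varrho(z_0)\cap\Omega$.

There is $\tau_0>0$ such that, for all $\tau\geq-\tau_0$, we have $\Theta_\tau>\overline\phi$ on $\partial B_\varrho(z_0)\cap\overline\Omega$ and $\Theta_\tau>0$ on $\overline D\cap\partial\Omega$. There is also $\tau_1>0$ such that $\Theta_{\tau_1}>\overline\phi$ on $\overline D$. By Lemma \ref{lem tails} and compactness, for large $j$ the inequalities
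\begin{equation}\label{strict}
u<\ub,\qquad v>\vb
\end{equation}
hold on $\partial D\times\R$ for all $\tau\in[-\tau_0,\tau_1]$, and on $\overline D\times\R$ for $\tau=\tau_1$.

Decrease $\tau$ from $\tau_1$. If \eqref{strict} fails for some $\tau\geq-\tau_0$, then by periodicity in $t$ there is a first such $\tau$. For it $u\leq\ub$ and $v\geq\vb$ everywhere, with one equality at an interior point. If $u=\ub$ there, then \eqref{super} gives
\[0\geq\Delta(u-\ub)>\e^{-4}u\big(v^2-(\vb^+)^2\big)\geq0 .\]
If $v=\vb$ there, it gives $0\leq\Delta(v-\vb)<\e^{-4}v(u^2-\ub^2)\leq0$. Both are impossible.

So \eqref{strict} holds in $\overline D\times\R$ for $\tau=-\tau_0$. By \eqref{shift} and $\partial_yw_*\geq c$, we get $\sigma_j\leq\Theta_{-\tau_0}/P_y+o(1)$ in $\overline D$. Hence $\overline\phi(z_0)\leq\Theta_{-\tau_0}(z_0)<\overline\phi(z_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lin}]
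We claim that $\overline\phi$ is subharmonic in $\Omega$ near $z_0$. Otherwise $\overline\phi-\varphi$ has a strict local maximum for some smooth $\varphi$ with $\Delta\varphi<0$. For small $\mu_0>0$, the function $\overline\phi-\varphi+\mu_0|y|$ then has a local maximum nearby. It cannot lie off the axis, where this function is strictly subharmonic. It cannot lie on the axis, by Lemma \ref{lem kink} applied at that point. The claim follows.

Replacing $U_j(z,t)$ by $U_j^\dagger(\bar z,t)$ shows that the lower limit $\underline\phi$ of $P_y\sigma_j$ is superharmonic. Both $\overline\phi$ and $\underline\phi$ equal $\phi$ almost everywhere. So they coincide and are harmonic, and $P_y\sigma_j\to\phi$ locally uniformly in $\Omega$ near $z_0$.

Now let $z_0\in\partial\Omega$. Near $z_0$ the function $\phi$ is bounded and harmonic, and it vanishes on $\partial\Omega\setminus\{z_0\}$. Hence $\phi(z)\to0$ as $z\to z_0$. If $\overline\phi(z_0)>0$, Lemma \ref{lem kink} is contradicted by the constant $\varphi=\overline\phi(z_0)$. Therefore $\overline\phi(z_0)=0$, and likewise $\underline\phi(z_0)=0$.

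Finally suppose $\phi\equiv0$. Then $\overline\sigma\equiv0$. Lemma \ref{lem order} and the Lipschitz bound for $V_j$ give
\[u-u_*\leq C\sigma\delta+o(\delta),\qquad v_*-v\leq C\sigma\delta+o(\delta)\]
locally, for every $\sigma>0$. The opposite bounds follow by the same reflection.
\end{proof}

\section{Minimizers asymptotic to $V$}

Let $m$ be a divisor of $d$ and let $T>0$. We denote by $\K(m,T)$ the class of pairs $U(z,t)$ with
\[U(e^{2\pi i/m}z,t)=U(z,t),\qquad U(\bar z,t+T)=U^\dagger(z,t).\]
Such pairs are $2T$-periodic in $t$. Those which are independent of $t$ form a class $\K(m)$, which does not depend on $T$. Note that $\K(d)$ consists of the pairs satisfying (V1), and that $V\in\K(d)\subset\K(m)$.

We first need continuity up to the boundary, uniformly in $\e$.

\begin{lem}\label{lem boundary}
With the notation \eqref{scaling}, let $U_j$ solve \eqref{eqs} in $B_1\times\R$, be periodic in $t$ with period tending to $0$, and equal $V_j$ on $\partial B_1\times\R$. Then $U_j\to(P^+,P^-)$ uniformly.
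\end{lem}
\begin{proof}
The components are subharmonic, so they lie below the harmonic extensions of their boundary values. By Theorem \ref{thm compact}, it suffices to show that $U_j(z_j,t_j)\to(P^+,P^-)(z_0)$ whenever $z_j\to z_0\in\partial B_1$. The upper bounds are clear. By symmetry we only need the lower bound for $u$ when $P(z_0)>0$.

Fix $0<\iota<P(z_0)$. For $\ell_0\leq P(z_0)-\iota$ and $\Lambda>1$ put
\[\ell(z)=\ell_0-\Lambda(1-z\cdot z_0),\qquad(a,b)=\e\sqrt\Lambda\,(A,B)\Big(\frac{\ell}{\e\sqrt\Lambda}\Big).\]
This is a solution of \eqref{eqs}. Let $I\subset\partial B_1$ be a closed arc centered at $z_0$ on which $P>P(z_0)-\iota/2$. We fix $\Lambda$ large and then take $j$ large.

On $I$ we have $a<u_*$. By \eqref{gauss} we also have
\[v_*\leq Ce^{-c/\e^2}<c\e e^{-C/(\Lambda\e^2)}\leq b\quad\text{on }I.\]
On $\partial B_1\setminus I$ we have $\ell\leq-c\Lambda$. Hence $b>v_*$ and $a\leq Ce^{-c\Lambda/\e^2}$ there. On the other hand Lemma \ref{lem decay}(2) gives $|\nabla\log u_*|\leq C\e^{-2}$, so $u_*\geq e^{-C/\e^2}>a$.

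Thus $u>a$ and $v<b$ on $\partial B_1\times\R$ for all these $\ell_0$. For very negative $\ell_0$ the same inequalities hold in $\overline{B_1}\times\R$. As long as $u\geq a$ and $v\leq b$, we have
\[\Delta(u-a)\leq\e^{-4}b^2(u-a),\qquad\Delta(b-v)\leq\e^{-4}a^2(b-v).\]
By the strong maximum principle, $\ell_0$ can be increased up to $P(z_0)-\iota$ without touching. So $\liminf u(z_j,t_j)\geq P(z_0)-\iota$.
\end{proof}

\begin{prop}\label{prop apriori}
Let $0<\gamma<m$. There is $C=C(d,m,T,\gamma)$ such that
\[|U-V|\leq C(1+|z|)^{-\gamma}\]
for every solution $U\in\K(m,T)$ of \eqref{eq} in $B_R\times\R$, $R\geq1$, with $U=V$ on $\partial B_R\times\R$. The same bound holds for $R=+\infty$, provided that $|z|^\gamma|U-V|$ is bounded.
\end{prop}
\begin{proof}
The components are subharmonic, so it is enough to bound $|z|^\gamma|U-V|$. Assume that there are solutions $U^j$, on disks of radii $R_j$, with
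\[D_j:=\sup|z|^\gamma|U^j-V|\to+\infty .\]
Choose points $(z_j,t_j)$ at which at least half of the supremum is attained, and let $r_j=D_j^{1/(d+\gamma)}$. Since $|V|\leq C(1+|z|)^d$, the maximum principle gives $R_j\geq cr_j$. It also gives $|U^j|\leq Cr_j^d$ for $|z|\leq\min\{r_j,R_j\}$, because this bound holds on the boundary of that disk. Consequently $|z_j|\geq cr_j$.

We pass to a subsequence. Let $\rho_j=|z_j|$ if $R_j/|z_j|\to+\infty$, and $\rho_j=R_j$ if $R_j/|z_j|$ is bounded. Accordingly $\Omega$ is $\C$ or the unit disk. The rescaled solutions $U_j=\rho_j^{-d}U^j(\rho_j\,\cdot)$ satisfy
\begin{equation}\label{weighted}
|U_j-V_j|\leq\delta_j|z|^{-\gamma},\qquad\delta_j:=(r_j/\rho_j)^{d+\gamma}\leq C .
\end{equation}
Moreover $|U_j-V_j|\geq\delta_j/2$ at a point with $c\leq|z|\leq1$.

\medskip\noindent{\bf Case 1.} $\delta_j\geq c$. If $\Omega$ is the unit disk, this contradicts Lemma \ref{lem boundary}. If $\Omega=\C$, then $U_j$ is locally bounded, by \eqref{weighted} and the maximum principle. A subsequence converges locally uniformly to $(h^+,h^-)$, where $h(z)$ is harmonic in $\C$ and $|h-P|\leq C|z|^{-\gamma}$. So $h=P$, again a contradiction.

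\medskip\noindent{\bf Case 2.} $\delta_j\to0$. Since $\delta_j\geq\rho_j^{-d-\gamma}\geq\e^4$, Proposition \ref{prop lin} applies. The limit $\phi$ is harmonic in $\Omega\setminus\{0\}$, odd in $y$, and invariant under the rotation by $2\pi/m$. Hence
\[\phi=\sum_{k\geq1}\big(a_kr^{km}+b_kr^{-km}\big)\sin km\theta .\]
We have $|\phi|\leq Cr^{-\gamma}$ with $\gamma<m$, so all $b_k$ vanish. Then all $a_k$ vanish too, by the decay at infinity or by the boundary condition. Thus $|U_j-V_j|=o(\delta_j)$ in $\{c\leq|z|\leq1\}$, a contradiction.
\end{proof}

We say that an entire solution is a \emph{minimizer in} $\K(m)$ if no perturbation within this class, supported in a disk, lowers its energy. Minimizers in $\K(m,T)$ are defined in the same way, using perturbations supported in a cylinder $B_R\times\R$ and the energy on $\{0<t<T\}$.

\begin{coro}\label{coro existence}
Each of the classes $\K(m)$ and $\K(m,T)$ contains a minimizer $U$ such that
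\[|U-V|\leq C_\gamma(1+|z|)^{-\gamma}\quad\text{for every }\gamma<m.\]
\end{coro}
\begin{proof}
Minimize $E$ in the given class on $B_R$, respectively $B_R\times(0,T)$, with boundary value $V$ on $\{|z|=R\}$. We may take both components nonnegative. The class is the fixed point set of a finite group of symmetries of $E$, so the minimizer solves \eqref{eq}. By Proposition \ref{prop apriori} and interior estimates, a subsequence converges in $C^2_{loc}$ as $R\to+\infty$. The limit satisfies the estimate and is a minimizer. It is positive by the strong maximum principle.
\end{proof}

\section{Symmetry breaking in the plane}

\begin{prop}\label{prop unstable}
There is an absolute constant $K$ such that, if $m$ divides $d$ and $d\geq Km$, then no solution $U\in\K(d)$ with $u+v\leq C(1+|z|)^d$ is a minimizer in $\K(m)$.
\end{prop}
\begin{proof}
In this proof all constants are absolute, and $\langle f\rangle(r)$ denotes the mean of $f$ on $\partial B_r$. We have
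\[\Delta s=uv\,s,\qquad\Delta w=-uv\,w,\qquad0<uv\leq s^2/4 .\]
If $f=\chi(r)\sin m\theta$, then $(u+\xi f,v-\xi f)\in\K(m)$ for all $\xi\in\R$. The second derivative of the energy at $\xi=0$ is $4Q(f)$, where
\[Q(f)=\int|\nabla f|^2-\frac{s^2-3w^2}4f^2 .\]
We look for $\chi$ with $Q(f)<0$. After a scaling we may assume
\[\max_{\overline{B_1}}s=\vartheta d,\qquad\vartheta:=1/20 .\]

\medskip\noindent{\bf Step 1.} $\langle s\rangle(1)\geq cd$.

The function $s$ is a positive subharmonic function of $z^d$. The Poisson formula in this variable gives
\begin{equation}\label{poisson}
\max_{\overline{B_r}}s\leq\frac{1+(r/r')^d}{1-(r/r')^d}\,\langle s\rangle(r')\quad\text{for }r<r'.
\end{equation}
Let $H=\langle u^2+v^2\rangle$. Then $\pi rH'=\int_{B_r}(|\nabla u|^2+|\nabla v|^2+2u^2v^2)$, so $rH'\leq4dH$ by \eqref{almgren}. Taking $r=1$ and $r'=e^{1/d}$ in \eqref{poisson}, we obtain
\[(\vartheta d)^2\leq CH(e^{1/d})\leq CH(1)\leq C\vartheta d\,\langle s\rangle(1).\]

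\medskip\noindent{\bf Step 2.} $\langle s\rangle(r)\geq2(1-r+C/d)^{-1}$ for $r\leq r_1:=e^{-2/d}$.

Write $S=\langle s\rangle$, so that $S'\geq0$ and $S'(0)=0$. For $r\leq1$,
\[S''\leq S''+S'/r\leq\langle s^3\rangle/4\leq\vartheta^2d^2S/4 .\]
Multiplying by $S'$ and integrating gives $S'\leq\vartheta dS/2$. In particular $S(r_1)\geq cd$. For $r\leq r_1$ we use \eqref{poisson} with $r'=e^{2/d}r$ and get
\[\max_{\overline{B_r}}s\leq e^\vartheta\coth(1)\,S(r)\leq\sqrt2\,S(r).\]
Hence $S''\leq S^3/2$ on $(0,r_1)$, which gives $S'\leq S^2/2$. Integrating $(1/S)'\geq-1/2$ from $r$ to $r_1$ proves the claim.

\medskip\noindent{\bf Step 3.} $\langle w^2\rangle(r)\leq d^2r^d$ for $r\leq1$.

The function $w$ vanishes on the nodal lines of $P$, so $\langle w_\theta^2\rangle\geq d^2\langle w^2\rangle$. Therefore in $B_1$
\[\Delta\langle w^2\rangle=2\langle|\nabla w|^2\rangle-2\langle uvw^2\rangle\geq\frac{d^2}{r^2}\langle w^2\rangle .\]
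The claim follows by comparison with $r^d$.

\medskip\noindent{\bf Step 4.} Put $h=1-r$. By Steps 2 and 3, there is an absolute constant $L$ such that
\[\frac{\langle s^2-3w^2\rangle}4\geq\frac1{(h+C/d)^2}-d^2e^{-dh}\geq\frac1{2h^2}\quad\text{for }h\geq\frac Ld .\]
Let $\chi$ be supported in $\{L/d<h<1/(10m)\}$. There $r\geq9/10$ and $m^2/r^2\leq1/(81h^2)$. The function $s^2-3w^2$ is $2\pi/d$-periodic in $\theta$. If $2m<d$, it is therefore orthogonal to $\cos2m\theta$, and
\[Q(f)=\pi\int\Big(\chi'^2+\frac{m^2}{r^2}\chi^2-\frac{\langle s^2-3w^2\rangle}4\chi^2\Big)r\,dr\leq\pi\int\Big(\chi'^2-\frac25\frac{\chi^2}{h^2}\Big)dh .\]
The constant $2/5$ exceeds the Hardy constant $1/4$. Hence the last integral is negative for some $\chi$ once the ratio $d/(10mL)$ of the endpoints is larger than an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm plane}]
Let $U^{(p)}$ be the minimizer in $\K(m)$, $m=d/p$, given by Corollary \ref{coro existence}. By Proposition \ref{prop unstable}, $U^{(p)}\notin\K(d)$.

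Suppose that $U'$ and $U''$ are congruent and that both differ from $V$ by $o(1)$ at infinity. Up to the exchange of components,
\[U''(z)=\lambda U'(\lambda(Oz+b))\]
with $O$ orthogonal. By (V3), $\lambda=1$ and $O$ permutes the nodal lines of $P$. It follows that $u_d-v_d\to0$ at infinity along each nodal line translated by $b$. By Lemma \ref{lem layer}(2) after rescaling, $b$ must be parallel to every nodal line. Since $d\geq2$, this means $b=0$. Hence $U'$ and $U''$ are invariant under the same rotations about the origin.

If $U^{(p)}$ were congruent to $V$, it would be invariant under the rotation by $2\pi/d$, and so would belong to $\K(d)$. The same conclusion would follow if it were congruent to $U^{(p')}$ with $p'$ coprime to $p$, because the least common multiple of $d/p$ and $d/p'$ is $d$. Both are impossible.
\end{proof}

\section{Periodic solutions in higher dimensions}

The following holds for every $d\geq2$. The perturbation keeps the rotational symmetry but not the reflections. Its proof uses a domain variation with a logarithmic cut-off, as in Savin-Valdinoci \cite{SV}.

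\begin{prop}\label{prop nonmin}
Let $W=(u,v)\in\K(d)$ be a solution of \eqref{eq} in $\R^2$ such that $W-V$ is bounded. There is a pair $\widetilde W$, invariant under the rotation by $2\pi/d$ and equal to $W$ outside a disk, with smaller energy than $W$ in that disk.
\end{prop}
\begin{proof}
Rescaling Theorem \ref{thm compact} and \eqref{min} gives
\[|\nabla W|\leq Cr^{d-1},\qquad\min\{u,v\}\leq Cr^{(d-1)/2}\quad\text{for }r\geq1.\]
Since $u^2v^2\leq\min\{u,v\}\Delta s$, it follows that for $r\geq1$
\begin{equation}\label{potential}
\int_{B_r}u^2v^2\leq Cr^{(3d-1)/2}.
\end{equation}

Let $\zeta=\zeta_1+i\zeta_2=z^d$, so that $P=\zeta_2$, and write $W(z)=F(\zeta)$ with $F=(F_1,F_2)$. By the conformal invariance of the Dirichlet integral, the energy is $d$ times
\[\int\big(|\nabla F|^2+\omega G\big)\,d\zeta,\qquad G:=F_1^2F_2^2,\quad\omega:=d^{-2}|\zeta|^{-\beta},\quad\beta:=2-\frac2d\in[1,2).\]
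From now on all disks are in the $\zeta$ plane. We have $|\nabla F|\leq C$ outside $B_1$. By \eqref{potential} and $(3d-1)/2<2d$,
\begin{equation}\label{summable}
\int_{|\zeta|>1}G\omega|\zeta|^{-2}<+\infty .
\end{equation}
In the cone $\mathcal C=\{|\zeta_1|\leq6|\zeta_2|\}$ we have $|P|\geq c|\zeta|$, so Lemma \ref{lem decay} gives $G\leq Ce^{-c|\zeta|}$ there.

\medskip\noindent{\bf Step 1.} For $a\geq2$ put $\omega_a(\zeta)=\omega(\zeta+ia)+\omega(\zeta-ia)-2\omega(\zeta)$. If $|\zeta_2|\leq a/2$, then $|\zeta\pm ia|\geq|\zeta|$, so $\omega_a\leq0$. If $|\zeta_2|+a\leq|\zeta_1|/2$, then again $\omega_a\leq0$, because $\omega$ is concave in $\zeta_2$ where $(\beta+1)\zeta_2^2\leq\zeta_1^2$. All remaining points lie in $\mathcal C\setminus B_{a/2}$. Hence for every $R\geq1$
\[\int_{B_R}G\omega_a\leq\int_{B_1}G\omega_a+\int_{\mathcal C\setminus B_{a/2}}G\big(\omega(\zeta+ia)+\omega(\zeta-ia)\big).\]
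As $a\to+\infty$, the first integral on the right tends to $-2\int_{B_1}G\omega<0$. The second tends to $0$, since $\omega$ is locally integrable and $G$ decays exponentially in $\mathcal C$. So we can fix $a$ and $c_0>0$ such that
\begin{equation}\label{gain}
\int_{B_R}G\omega_a\leq-c_0\quad\text{for all }R\geq1 .
\end{equation}

\medskip\noindent{\bf Step 2.} Let $\chi=1$ in $B_R$, $\chi=2-\log|\zeta|/\log R$ in $B_{R^2}\setminus B_R$, and $\chi=0$ elsewhere. For large $R$ the maps $\Psi_\pm(\zeta)=\zeta\pm ia\chi(\zeta)$ are bi-Lipschitz and equal to the identity outside $B_{R^2}$. Put $F_\pm=F\circ\Psi_\pm^{-1}$.

We change variables and add the two signs, so that the terms of first order in $a\nabla\chi$ cancel. This gives
\[\int\big(|\nabla F_+|^2+|\nabla F_-|^2-2|\nabla F|^2\big)\leq Ca^2\int|\nabla F|^2|\nabla\chi|^2\leq\frac{Ca^2}{\log R}.\]
The corresponding sum for the potential term is
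\[\int G\Big(\sum_\pm\omega(\zeta\pm ia\chi)\,(1\pm a\,\partial_{\zeta_2}\chi)-2\omega\Big)\leq\int_{B_R}G\omega_a+Ca^2\int_{|\zeta|>R}G\omega|\zeta|^{-2}.\]
By \eqref{summable} and \eqref{gain}, the total is negative for large $R$. So one of the pairs $F_\pm(z^d)$ has smaller energy than $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm space}]
It is enough to construct the solutions in $\R^3$ and extend them trivially. Let $U_T$ be the minimizer in $\K(d,T)$ given by Corollary \ref{coro existence}. We claim that it depends on $t$ when $T$ is large.

Otherwise there are $T_j\to+\infty$ such that $W_j:=U_{T_j}\in\K(d)$. Since $\K(d)\subset\K(d,1)$, Proposition \ref{prop apriori} with $R=+\infty$ and $T=1$ bounds $W_j-V$ uniformly. A subsequence converges in $C^2_{loc}$ to a solution $W\in\K(d)$, to which Proposition \ref{prop nonmin} applies. Let $\Phi=\widetilde W-W$. For large $j$, adding $\Phi$ to $W_j$ lowers its planar energy by at least a fixed $c_1>0$.

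Consider $W_j+\min\{1,t,T_j-t\}\Phi$ on $\{0\leq t\leq T_j\}$. It equals $W_j$ at both ends, so it extends to an element of $\K(d,T_j)$. Its energy minus that of $W_j$ is at most
\[-c_1(T_j-2)+C,\]
which is negative for large $j$. This contradicts minimality and proves the claim.

Each of these solutions thus has a least period in $t$, and $2T$ is an integer multiple of it. By (V3), a congruence between two of them has scaling factor $1$ and preserves the direction of the subspace $\{z=0\}$. It therefore preserves the least period. So each congruence class contains $U_T$ for at most countably many $T$, and there is a continuum of classes.
\end{proof}

\end{document}
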